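\documentclass[english]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathrel{\mathpalette\Ind{}}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\NF}{\mathrm{NF}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Amalgamating non-forking types in $NTP_2$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the global types which do not fork over a model of an $NTP_2$ theory fall into boundedly many closed classes, such that the independence theorem holds within each class and types from different classes do not amalgamate. Simon asked whether two invariant types with the same Morley sequence always amalgamate. We show that they need not, even if they are coheirs and the theory is $\omega$-categorical.
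\end{abstract}
\maketitle

\section*{Introduction}

Let $T$ be a complete $NTP_2$ theory with monster model $\MM$, and fix a small model $M$. Forking, dividing and invariance are always over $M$, and \textit{conjugate} means conjugate under $\Aut(\MM/M)$. We write $a\ind b$ if $\tp(a/Mb)$ does not fork, and call $a,b$ \textit{independent} if $a\ind b$ or $b\ind a$. Fix a finite tuple of variables $x$, and let $\NF\subseteq S_x(\MM)$ be the compact space of global non-forking types.

\begin{defn}
Two small partial types $\pi(x)$ and $\rho(x)$ are \textit{compatible} if the union of $\pi$ with some conjugate of $\rho$ does not fork. Two types $p,q\in\NF$ \textit{amalgamate}, written $p\sim q$, if every small part of $p$ is compatible with every small part of $q$.
\end{defn}

A global invariant type $r$ is \textit{strictly invariant} if $D\ind e$ whenever $D$ is small and $e\models r|MD$. A Morley sequence over $M$ of such a type is a \textit{strict Morley sequence}. The following is known from the work of Chernikov and Kaplan, Ben Yaacov and Chernikov, and Simon.

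\begin{thm}\label{known}
1) Every type over $M$ has a strictly invariant global extension. If $(e_i)_{i<\omega}$ is a strict Morley sequence and $\phi(x,e_0)$ forks, then $\{\phi(x,e_i):i<\omega\}$ is inconsistent.

2) If $(e_i)_{i<\omega}$ is $M$-indiscernible and $\phi(x,e_0)$ does not fork, then $\{\phi(x,e_i):i<\omega\}$ does not fork.

3) If $c\ind ab$, $a\ind bb'$ and $b\equiv_M b'$, then there is $c'\ind ab'$ with $c'a\equiv_M ca$ and $c'b'\equiv_M cb$.

4) If $\pi(x,a)$ and $\rho(x,b)$ are compatible and $a,b$ are independent, then $\pi(x,a)\cup\rho(x,b)$ does not fork.
\end{thm}

\begin{rem}\label{sources}
For 1) see \cite[Section 3]{CK}. Parts 2) and 3) are Theorems 2.9 and 3.3 of \cite{BYC}. Part 4) is from \cite{Sim20}; as we use it throughout, we recall how it follows from 2) and 3).

We may assume that $\pi,\rho$ are formulas and that $b\ind a$. Let $r$ be a global non-forking extension of $\tp(b/Ma)$. Choose a long sequence $(a_ib_i)$ with $b_i\models r|Maa_{<i}b_{<i}$ and $a_i\equiv_M a$, such that $\pi(x,a_i)\wedge\rho(x,b_i)$ does not fork. By Erd\H{o}s--Rado we get an $M$-indiscernible sequence with $\pi(x,a_0)\wedge\rho(x,b_0)$ non-forking, $a_0\equiv_M a$, $b_1\equiv_{Ma}b$ and $b_1\ind a_0a$. By 2) the formula $\pi(x,a_0)\wedge\rho(x,b_1)$ does not fork, and by 3) we can replace $a_0$ by $a$ in it.

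Note that, by 4), two partial types are compatible as soon as all their finite parts are.
\end{rem}

If $T$ is simple, then $p\sim q$ exactly when $p|M=q|M$, by the independence theorem \cite{KP}. If $T$ is $NIP$, then non-forking types are invariant, so $p\sim q$ exactly when $p=q$, and an invariant type is determined by its Morley sequence \cite{Sim15}. In \cite{Sim20} Simon proposes to study $NTP_2$ theories by looking for ideals with amalgamation, and asks whether these two facts have a common generalization. We use the formulation of his question given by Mutchnik \cite{Mut}.

\begin{question}\label{simon}
Let $p,q$ be global invariant types with $p^{(\omega)}|M=q^{(\omega)}|M$, and let $a,b$ be independent. Is there some $c\ind ab$ realizing $p|Ma\cup q|Mb$?
\end{question}

By Theorem \ref{known}(4), this asks whether $p\sim q$. Mutchnik proves an analogue for coheirs in $NSOP_3$ theories with symmetric Conant-independence.

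In the last section we show that the answer to Question \ref{simon} is no (Theorem \ref{example}). Before that we show that the simple and $NIP$ cases do have a common generalization. The relation $\sim$ is an equivalence relation with boundedly many classes, and each class satisfies the independence theorem (Theorem \ref{main}). So a non-forking extension is chosen in two steps: first one of boundedly many classes, as in an $NIP$ theory, and then a member of that class, as in a simple theory. Parts 3) and 4) of Theorem \ref{known} move an amalgam which is already given. The new point is to produce one, for two types which are only known to amalgamate with a third.

The method resembles an argument in the note \cite{CS} of Chernikov and Simon on naming an indiscernible sequence. To handle an existential quantifier, they complete a sequence of parameters with witnesses of carefully chosen types, and find a forbidden pattern in the completed sequence. We do this for the quantifier $\exists x$ which expresses that two formulas are jointly consistent. Each of our witnesses behaves in one way over the earlier parameters of its own row and in another way over all the rest, and the pattern we find is $TP_2$ in the parameter variables.

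We use freely the extension property and finite character of non-forking, and its left transitivity, which holds in any theory (see \cite{Adl}):
\begin{equation}\tag{LT}
u\ind vw\quad\text{and}\quad v\ind w\quad\Longrightarrow\quad uv\ind w.
\end{equation}

\section*{Transitivity of $\sim$}

We begin by arranging the parameters. In a strict Morley sequence of pairs, one coordinate has no reason to be free over everything that precedes it, but we can get enough independence in the other direction.

\begin{lem}\label{rows}
Given finite tuples $a,b$, there are sequences $I_j=(e_{j,t})_{t<\omega}$ for $j\geq1$, whose terms are conjugate to $a$ for odd $j$ and to $b$ for even $j$, such that:

1) the sequences $I_j$ are mutually indiscernible over $M$;

2) $I_{>j}\,(e_{j,s})_{s\neq t}\ind e_{j,t}$ for all $j$ and $t$;

3) the pairs $(e_{2i-1,0},e_{2i,0})$, $i\geq 1$, form a strict Morley sequence.
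\end{lem}

\begin{proof}
Take strict Morley sequences $A$ in $\tp(a/M)$ and $B$ in $\tp(b/M)$, of length $\omega$, with $B\ind A$. The conditions $A'\equiv_M A$, $B'\equiv_M B$ and $B'\ind A'$ form a partial type over $M$, and they are preserved on passing to infinite subsequences. By Ramsey and compactness we may therefore assume that $A,B$ are mutually indiscernible over $M$.

Similarly, the strictly invariant extensions of $\tp(AB/M)$ are the completions of a partial type over $\MM$. This partial type is consistent by Theorem \ref{known}(1) and compactness, and is preserved on passing to infinite subsequences. So it has a completion $\Pi$ which says that the two sequences are mutually indiscernible over $\MM$. Let $(I_{2i-1},I_{2i})_{i\geq1}$ be a Morley sequence of $\Pi$ over $M$.

The two sequences of each pair are mutually indiscernible over $M$ and the earlier pairs. They remain so over the later pairs, as those realize an invariant type. This gives 1). A restriction of $\Pi$ to some of its variables is strictly invariant, which gives 3).

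For 2), we have $I_{>2i}\ind I_{2i-1}I_{2i}$ and $I_{2i}\ind I_{2i-1}$, so $I_{>j}\ind I_j$ for every $j$ by (LT). Since $I_j$ is a strict Morley sequence, $e_{j,>t}\ind e_{j,\leq t}$ and $e_{j,<t}\ind e_{j,t}$. Two more applications of (LT) give first $(e_{j,s})_{s\neq t}\ind e_{j,t}$ and then 2).
\end{proof}

Now we describe the witnesses. Fix $q\in\NF$; it need not be invariant. A formula is \textit{$q$-wide} if it is compatible with every small part of $q$. This property is invariant under conjugation, and every formula of $q$ has it. A \textit{$q$-type over $B$} is the restriction to $MB$ of a conjugate of $q$. A finite sequence $\bar c=(c_1,\dots,c_n)$ is a \textit{$q$-sequence over $B$} if each $\tp(c_l/MBc_{<l})$ is a $q$-type. This depends only on $\tp(\bar c/MB)$, and remains true over subsets of $B$. A $q$-sequence $\bar c$ over $B$ followed by a $q$-sequence over $B\bar c$ is a $q$-sequence over $B$.

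\begin{lem}\label{witness}
Let $\bar c$ be a $q$-sequence over $B$.

1) If $B'\supseteq B$ is small, then some $\bar c'\equiv_{MB}\bar c$ is a $q$-sequence over $B'$.

2) Suppose that $\psi(x,b)$ is $q$-wide, and that $b_0,\dots,b_{k-1}$ are conjugates of $b$ with $Bb_{<t}\ind b_t$ for all $t<k$. Then there is $\bar c'\equiv_{MB}\bar c$ such that $\bar c'\ind Bb_{<k}$ and $\models\psi(c'_l,b_t)$ for all $l$ and all $t<k$.
\end{lem}

\begin{proof}
In both parts we choose the $c'_l$ one at a time. Given $c'_{<l}\equiv_{MB}c_{<l}$, let $\pi$ be the image of $\tp(c_l/MBc_{<l})$ under an automorphism over $MB$ which takes $c_{<l}$ to $c'_{<l}$. It is a $q$-type over $Bc'_{<l}$.

1) Extend $\pi$ to a $q$-type over $B'c'_{<l}$ and let $c'_l$ realize it.

2) Inductively $c'_{<l}\ind Bb_{<k}$, so (LT) gives $c'_{<l}Bb_{<t}\ind b_t$ for $t<k$. We claim that $\pi_t=\pi\cup\{\psi(x,b_s):s<t\}$ does not fork, for $t\leq k$. This is clear for $t=0$. If it holds for some $t<k$, then $\pi_t$ is compatible with $\psi(x,b_t)$: for $t=0$ because this formula is $q$-wide, and for $t>0$ because $\pi_t$ already contains a conjugate of it. So $\pi_{t+1}$ does not fork, by Theorem \ref{known}(4). Let $c'_l$ realize $\pi_k$ with $c'_l\ind Bb_{<k}c'_{<l}$. Then $c'_{\leq l}\ind Bb_{<k}$ by (LT).
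\end{proof}

The main work is in the following statement.

\begin{prop}\label{key}
Let the sequences $I_j$ satisfy 1) and 2) of Lemma \ref{rows}, and let $\psi_j(x,e_{j,0})$ be a $q$-wide formula for each $j\geq1$. Then $\{\psi_j(x,e_{j,0}):j\geq1\}$ is consistent.
\end{prop}

\begin{proof}
We prove the following by induction on $j\geq0$. The proposition is then obtained by taking $\bar c$ of length one.

\vspace{3pt}
$(*)_j$ If $\bar c$ is a $q$-sequence over $I_{>j}$, then there is $\bar c'\equiv_{MI_{>j}}\bar c$ all of whose terms satisfy $\psi_i(x,e_{i,0})$ for all $1\leq i\leq j$.
\vspace{3pt}

There is nothing to prove for $j=0$. Assume $(*)_{j-1}$, and suppose that $\bar c=(c_1,\dots,c_n)$ is a counterexample to $(*)_j$. Put $D=I_{>j}$ and $e=(e_{i,0})_{1\leq i<j}$, and let
$$\theta(\bar x,y)=\bigwedge_{l\leq n}\ \bigwedge_{1\leq i<j}\psi_i(x_l,y_i).$$
By compactness there is $\xi(\bar x)\in\tp(\bar c/MD)$ such that the formula
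$$\chi(y,z)=\neg\exists\bar x\,\Big(\xi(\bar x)\wedge\theta(\bar x,y)\wedge\bigwedge_{l\leq n}\psi_j(x_l,z)\Big)$$
holds of $(e,e_{j,0})$. By mutual indiscernibility $\chi(e,b)$ holds for every term $b$ of $I_j$. Rename the terms of $I_j$ as $(b_{r,k})_{r,k<\omega}$, using any bijection of $\omega$ with $\omega\times\omega$.

We attach a witness $\bar c_{r,k}$ to each $b_{r,k}$, by recursion on $(r,k)$ in the lexicographic order. Let $C_{r,k}$ consist of the witnesses chosen before stage $(r,k)$. Let $B_{r,k}$ consist of $D$, $C_{r,k}$ and all the terms of $I_j$ except $b_{r,0},\dots,b_{r,k-1}$. We require:

\vspace{3pt}
(a) $\bar c_{r,k}\equiv_{MD}\bar c$, and $\bar c_{r,k}$ is a $q$-sequence over $B_{r,k}$;

(b) every term of $\bar c_{r,k}$ satisfies $\psi_j(x,b_{r,t})$ for all $t<k$;

(c) $\bar c_{r,k}\ind DI_jC_{r,k}$.
\vspace{3pt}

At stage $(r,k)$, the earlier instances of (c) and (LT) give $C_{r,k}\ind DI_j$. Together with Lemma \ref{rows}(2) and (LT), this gives $B_{r,k}\,b_{r,<t}\ind b_{r,t}$ for all $t<k$. Lemma \ref{witness}(1) provides a tuple satisfying (a). Lemma \ref{witness}(2) then moves it over $MB_{r,k}$ so that (b) and (c) hold too.

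Consider the array of formulas
$$\gamma_{r,k}(y)=\theta(\bar c_{r,k},y)\wedge\chi(y,b_{r,k}).$$
Its rows are $2$-inconsistent. Indeed, let $t<k$ and suppose that $\theta(\bar c_{r,k},y)$ holds. By (a) and (b), $\bar c_{r,k}$ then witnesses the existential quantifier in $\chi(y,b_{r,t})$, so $\gamma_{r,t}(y)$ fails.

Its paths are consistent. Fix $k_0,\dots,k_{m-1}<\omega$. Let $E=D\cup\{b_{r,k_r}:r<m\}$, and let $\bar d$ be the concatenation of $\bar c_{0,k_0},\dots,\bar c_{m-1,k_{m-1}}$. Each $B_{r,k_r}$ contains $E$ and the earlier blocks of $\bar d$, so $\bar d$ is a $q$-sequence over $E$ by (a). By Lemma \ref{witness}(1), some conjugate of $\bar d$ over $ME$ is a $q$-sequence over $I_{\geq j}$. Applying $(*)_{j-1}$ to that conjugate, we get $\bar d'\equiv_{ME}\bar d$ all of whose terms satisfy $\psi_i(x,e_{i,0})$ for $1\leq i<j$. Let $\sigma$ be an automorphism over $ME$ taking $\bar d'$ to $\bar d$. Then $\sigma(e)$ satisfies $\theta(\bar c_{r,k_r},y)$ for all $r<m$. It also satisfies $\chi(y,b_{r,k_r})$, since $e$ does and this formula is over $ME$.

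The $\gamma_{r,k}$ are instances of one formula, so $T$ has $TP_2$, a contradiction. (If $j=1$ then $y$ is empty, and the last two paragraphs contradict each other outright.)
\end{proof}

\begin{cor}\label{two}
Any two $q$-wide formulas are compatible.
\end{cor}

\begin{proof}
Let $\phi(x,a)$ and $\psi(x,b)$ be $q$-wide, and take sequences as in Lemma \ref{rows}. By Proposition \ref{key}, the formula $\phi(x,e_{1,0})\wedge\psi(x,e_{2,0})$ is consistent along a strict Morley sequence. By Theorem \ref{known}(1) it does not fork.
\end{proof}

The decomposition of $\NF$ follows.

\begin{thm}\label{main}
Let $T$ be $NTP_2$ and let $M$ be a model.

1) The relation $\sim$ is a closed equivalence relation on $\NF$, with at most $2^{2^{|M|+|T|}}$ classes.

2) Each class $X$ satisfies the independence theorem: if $p,p'\in X$ and $a,b$ are independent, then $p|Ma\cup p'|Mb$ extends to a member of $X$.

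3) Each class is the closure of the $\Aut(\MM/M)$-orbit of one of its members. Two types amalgamate if and only if no invariant continuous function $\NF\to\mathbb R$ separates them.
\end{thm}

\begin{proof}
For $q\in\NF$, let $X_q$ be the set of global types all of whose formulas are $q$-wide. It is closed and invariant. By the last sentence of Remark \ref{sources}, $X_q=\{p\in\NF:p\sim q\}$.

The formulas which are not $q$-wide form an ideal. To see this, suppose that neither $\phi(x,a)$ nor $\psi(x,a)$ is $q$-wide, and take one small $B$ such that both are incompatible with $q|MB$. For every $a'\equiv_M a$, both $q|MB\cup\{\phi(x,a')\}$ and $q|MB\cup\{\psi(x,a')\}$ fork, so $q|MB\cup\{\phi(x,a')\vee\psi(x,a')\}$ forks. Hence a formula is $q$-wide exactly when it belongs to a member of $X_q$.

1) The relation $\sim$ is reflexive and symmetric by definition. By Corollary \ref{two} and Remark \ref{sources}, any two members of $X_q$ amalgamate, so it is transitive. It is closed, since $p\not\sim q$ means that some formula of $p$ is incompatible with some formula of $q$. The class $X_q$ is determined by the set of $q$-wide formulas. This set is a union of conjugacy classes of formulas, and there are at most $2^{|M|+|T|}$ of those.

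2) We first note the following.

\vspace{3pt}
$(+)$ If $\phi(x,a)$ is $q$-wide, $\xi(x,d)\in q$ and $a\ind d$, then $\phi(x,a)\wedge\xi(x,d)$ is $q$-wide.
\vspace{3pt}

Indeed, given a small $B$, take $a'\equiv_{Md}a$ with $a'\ind dB$. By Theorem \ref{known}(4), the type $q|MdB\cup\{\phi(x,a')\}$ does not fork. It contains $q|MB$ and implies a conjugate of our formula. Next we show:

\vspace{3pt}
$(++)$ If $\phi(x,a)$ and $\psi(x,b)$ are $q$-wide and $a,b$ are independent, then $\phi(x,a)\wedge\psi(x,b)$ is $q$-wide.
\vspace{3pt}

We may assume that $b\ind a$. Given a small $B$, use extension twice to find $a'b'\equiv_M ab$ with $a'\ind B$ and $b'\ind a'B$. Let $\xi(x,d)\in q|MB$. By $(+)$, the formula $\phi(x,a')\wedge\xi(x,d)$ is $q$-wide, so by Corollary \ref{two} it is compatible with $\psi(x,b')$. As $b'\ind a'd$, the conjunction of these two formulas does not fork. Thus $q|MB\cup\{\phi(x,a')\wedge\psi(x,b')\}$ does not fork, which proves $(++)$.

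If $p,p'\in X_q$ and $a,b$ are independent, then by $(++)$ every finite part of $p|Ma\cup p'|Mb$ extends to a member of $X_q$. We conclude by compactness of $X_q$.

3) Choose representatives $\phi_i(x,a_i)$, $i<\lambda$, for the conjugacy classes of $q$-wide formulas, in such a way that $a_i\ind a_{<i}$. By $(++)$, every finite conjunction of them is $q$-wide, so some $r\in X_q$ contains them all. Every $q$-wide formula belongs to a conjugate of $r$, so the orbit of $r$ is dense in $X_q$. In particular, invariant continuous functions are constant on $X_q$. Conversely, $\NF/{\sim}$ is compact Hausdorff by 1), so continuous real functions separate its points, and their pullbacks to $\NF$ are invariant.
\end{proof}

The compact space $\NF/{\sim}$ is $S_x(M)$ when $T$ is simple, and is the space of invariant types when $T$ is $NIP$.

\begin{question}
Does Theorem \ref{main} hold over an arbitrary extension base, with Lascar strong automorphisms in place of $\Aut(\MM/M)$?
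\end{question}

\begin{rem}
Transitivity of $\sim$ can fail without $NTP_2$. Take the generic triangle-free graph with three named parts $U,V,W$, each without inner edges, and let $x$ range over $U$. Let $p,q,r$ be the non-realized global types whose sets of neighbours are $V\setminus M$, $\emptyset$ and $W\setminus M$ respectively. A non-realized global type with all its neighbours in $V\setminus M$, or all in $W\setminus M$, contains no dividing formula. Hence $p\sim q\sim r$. Now let $a\in V\setminus M$ and $b\in W\setminus M$ have no neighbours in $M$. The formula saying that $x$ is adjacent to both is either inconsistent, or divides along a sequence $(a_ib_i)$ with $a_i$ adjacent to $b_j$ for $i<j$. So $p\not\sim r$.
\end{rem}

In terms of formulas, the independence theorem has only one possible obstruction: a formula all of whose conjugates are decided one way by the first side and the opposite way by the second, modulo forking.

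\begin{cor}\label{dichotomy}
For any formulas $\phi(x,a)$ and $\psi(x,b)$, exactly one of the following holds.

1) $\phi(x,a')\wedge\psi(x,b')$ does not fork, for all independent $a'\equiv_M a$ and $b'\equiv_M b$.

2) There is a formula $\theta(x,d)$ such that, for every $d'\equiv_M d$, both $\phi(x,a)\wedge\neg\theta(x,d')$ and $\psi(x,b)\wedge\theta(x,d')$ fork.
\end{cor}

\begin{proof}
If 2) holds, then $\phi(x,a')\wedge\neg\theta(x,d)$ and $\psi(x,b')\wedge\theta(x,d)$ fork for all conjugates $a',b'$ of $a,b$, so 1) fails.

Suppose that 1) fails. By Theorem \ref{known}(4) the two formulas are incompatible. Let $Y_\phi$ be the set of $q\in\NF$ for which $\phi(x,a)$ is $q$-wide, and define $Y_\psi$ likewise. These sets are invariant, closed by Remark \ref{sources}, and disjoint by Corollary \ref{two}. By compactness, some $\theta(x,d)$ belongs to all members of $Y_\phi$ and to no member of $Y_\psi$, and by invariance so does each $\theta(x,d')$. Every member of $\NF$ containing $\phi(x,a)$ lies in $Y_\phi$, and similarly for $\psi$. This gives 2).
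\end{proof}

\section*{Morley sequences do not determine the class}

Our example is an ultrametric space whose balls are coloured at random. A generic radius will see a colour on each point of the completion of $M$, while its Morley sequence sees only the points of $M$.

The language $L$ has two sorts $V$ and $\Gamma$, an order $<$ and a constant $\infty$ on $\Gamma$, a function $\delta:V^2\to\Gamma$ and a relation $R\subseteq V\times\Gamma$. Let $L_0=L\setminus\{R\}$. Let $\mathcal K$ be the class of finite $L$-structures in which:

\vspace{3pt}
(i) $<$ is a linear order with greatest element $\infty$;

(ii) $\delta$ is symmetric, $\delta(u,v)=\infty$ if and only if $u=v$, and $\delta(u,w)\geq\min\{\delta(u,v),\delta(v,w)\}$;

(iii) $R(v,\infty)$ never holds, and $\delta(u,v)>\gamma$ implies $R(u,\gamma)\leftrightarrow R(v,\gamma)$.
\vspace{3pt}

A \textit{ball} is a pair consisting of a level $\gamma\neq\infty$ and a class of the equivalence relation $\delta(u,v)>\gamma$. Condition (iii) says that $R$ is an arbitrary colouring of the balls by two colours.

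The class $\mathcal K$ has amalgamation. Given $A\subseteq B,C$, amalgamate the orders disjointly over $\Gamma(A)$. For $v\in V(B)$ and $w\in V(C)$, put
$$\delta(v,w)=\max_{u\in V(A)}\min\{\delta(v,u),\delta(u,w)\}.$$
If $V(A)$ is empty, let $\delta(v,w)$ be a new least level instead. Then (ii) holds. A ball which comes from both $B$ and $C$ has its level in $\Gamma(A)$ and contains a point of $V(A)$, so the two colourings agree on it. Colour the remaining balls arbitrarily.

Joint embedding is the case $A=\{\infty\}$, and $\mathcal K$ is uniformly locally finite. From now on, $M$ is the Fra\"{\i}ss\'e limit of $\mathcal K$ and $T=Th(M)$. This theory is $\omega$-categorical and eliminates quantifiers.

The next proof follows the pattern of Chernikov's argument for generic predicates in \cite{Che}. His theorem assumes that algebraic closure has the exchange property, so we check our case directly.

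\begin{lem}\label{ntp}
$T$ is $NTP_2$.
\end{lem}

\begin{proof}
Otherwise there are a formula $\phi(x,y)$, mutually indiscernible sequences $(a_{\alpha,i})_{i\in\mathbb Q}$ for $\alpha<\omega_1$, and a tuple $c$, such that $\phi(x,y)$ is inconsistent along each sequence and $\phi(c,a_{\alpha,0})$ holds for all $\alpha$.

The $L_0$-reduct of each member of $\mathcal K$ embeds in an algebraically closed valued field together with its value group, $\delta(u,v)$ being the valuation of $u-v$. So quantifier-free $L_0$-formulas are $NIP$. It follows that one of our sequences is indiscernible over $c$ for such formulas. If not, one formula would witness the failure for infinitely many sequences, and by mutual indiscernibility it would have $IP$. Call this sequence $\bar a=(a_i)_{i\in\mathbb Q}$.

We change the colouring of the substructure $\langle c\bar a\rangle$. Each ball of $\langle ca_i\rangle$ can be written as $t(c,a_i)$, where $t$ is a pair of terms giving a point and a level. Equality of two such balls is a quantifier-free $L_0$-condition. Give $t(c,a_i)$ the original colour of $t(c,a_0)$, and leave all other balls as they are.

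This is well defined. Suppose that $t(c,a_i)=t'(c,a_j)$. If $i=j$, then $t(c,a_0)=t'(c,a_0)$. If $i<j$, then the equality holds for all pairs of indices in this order, so
$$t(c,a_0)=t'(c,a_1)=t(c,a_{-1})=t'(c,a_0).$$
Moreover no ball of $\langle\bar a\rangle$ changes colour. If $t(c,a_i)=s(a_{i_1},\dots,a_{i_n})$, then $t(c,a_0)=s(a_{i_1-i},\dots,a_{i_n-i})$, and this ball has the same original colour as $s(a_{i_1},\dots,a_{i_n})$ because $\bar a$ is $L$-indiscernible.

The recoloured structure satisfies (i)--(iii), so it embeds in $\MM$ over $\langle\bar a\rangle$. Let $c'$ be the image of $c$. By quantifier elimination $c'a_i\equiv ca_0$ for all $i$. So $c'$ satisfies every $\phi(x,a_i)$, a contradiction.
\end{proof}

We can now answer Question \ref{simon}.

\begin{thm}\label{example}
There are an $\omega$-categorical $NTP_2$ theory, a countable model $M$ and $2^{2^{\aleph_0}}$ global $1$-types finitely satisfiable in $M$, with the following properties.

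1) They all have the same Morley sequence over $M$.

2) For any two of them, $p\neq q$, there are $a,b$ with $\tp(b/Ma)$ finitely satisfiable in $M$, such that $p|Ma\cup q|Mb$ and $p|Mb\cup q|Ma$ are both inconsistent.

In particular no two of them amalgamate, and the bound in Theorem \ref{main}(1) is attained.
\end{thm}

\begin{proof}
Take $T$ and $M$ as above, and let $\Gamma_0=\Gamma(M)\setminus\{\infty\}$, a countable dense order without endpoints. The ultrametric space $V(M)$ is countable and has no isolated points, so its completion has $2^{\aleph_0}$ new points. Realizing them in $\MM$, we get a set $Y\subseteq V(\MM)\setminus V(M)$ of size $2^{\aleph_0}$ such that:

\vspace{3pt}
(a) for all $v\in Y$ and $\gamma\in\Gamma_0$, there is $m\in V(M)$ with $\delta(v,m)>\gamma$;

(b) for distinct $u,v\in Y\cup V(M)$, we have $\delta(u,v)\in\Gamma_0$.
\vspace{3pt}

We claim:

\vspace{3pt}
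$(\dagger)$ for distinct $u_1,\dots,u_n\in Y\cup V(M)$, every assignment of truth values to $R(u_1,\gamma),\dots,R(u_n,\gamma)$ is realized by cofinally many $\gamma\in\Gamma_0$.
\vspace{3pt}

Take $\gamma_0<\gamma_1$ in $\Gamma_0$, with $\gamma_0$ as large as we wish and above all $\delta(u_i,u_k)$, $i\neq k$. Take $m_i\in V(M)$ with $\delta(u_i,m_i)>\gamma_1$. At any level $\gamma$ between $\gamma_0$ and $\gamma_1$, the points $m_i$ lie in different balls, and $u_i$ lies in the ball of $m_i$. By the extension property of the Fra\"{\i}ss\'e limit, these balls have the prescribed colours for some such $\gamma\in\Gamma_0$. This proves $(\dagger)$.

By $(\dagger)$, for each $H\subseteq Y$ there is a global type $p_H(x)$ in the sort $\Gamma$, finitely satisfiable in $\Gamma_0$, which contains
$$\{x>\gamma:\gamma\in\Gamma_0\}\cup\{R(v,x):v\in H\}\cup\{\neg R(v,x):v\in (Y\setminus H)\cup V(M)\}.$$
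These are the types we want.

1) A Morley sequence $(c_i)_{i<\omega}$ of $p_H$ over $M$ is strictly decreasing, lies above $\Gamma_0$ and below $\infty$, and satisfies $\neg R(m,c_i)$ for all $m\in V(M)$. By quantifier elimination this determines its type over $M$, whatever $H$ is.

2) Let $H\neq H'$, say $v\in H\setminus H'$. Choose $\beta\in\Gamma(\MM)$ above $\Gamma_0$ and below $\infty$, and put $a=(v,\beta)$. We first find $b=(v',\beta')\equiv_M a$ such that $\tp(b/Ma)$ is finitely satisfiable in $M$ and $\delta(v,v')>\beta'$.

By quantifier elimination, $\tp(a/M)$ is determined by the position of $\beta$, the values $\delta(v,m)\in\Gamma_0$, and the truth values of $R(v,\gamma)$, $R(m,\beta)$ and $R(v,\beta)$, for $m\in V(M)$ and $\gamma\in\Gamma_0$. Take finitely many of these conditions. By $(\dagger)$ there is $\beta^*\in\Gamma_0$, above all the elements of $\Gamma_0$ occurring in them, such that $R(u,\beta^*)\leftrightarrow R(u,\beta)$ for $u=v$ and for the finitely many points $u=m$ involved. By (a) there is $v^*\in V(M)$ with $\delta(v,v^*)>\beta^*$. The pair $(v^*,\beta^*)$ lies in $M$ and satisfies the chosen conditions. So the requirements on $b$ are finitely satisfiable in $M$, and they extend to a coheir over $Ma$, which we realize by $b$.

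The type $p_H$ contains $R(v,x)\wedge x<\beta$, and $p_{H'}$ contains $\neg R(v,x)\wedge x<\beta$. By invariance, they also contain the same formulas with $(v',\beta')$ in place of $(v,\beta)$. Hence each of $p_H|Ma\cup p_{H'}|Mb$ and $p_H|Mb\cup p_{H'}|Ma$ says that $x<\beta'$, and that $R(v,x)$ and $R(v',x)$ have different truth values. As $\delta(v,v')>\beta'$, this contradicts (iii).

Finally $b\ind a$, so $p_H\not\sim p_{H'}$ by Theorem \ref{known}(4).
\end{proof}

\end{document}
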